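\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\w}{\omega}
\newcommand{\bw}{\boldsymbol{\omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathop{}\!\mathrm{d}}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Claim}{Claim}

\title{Exclusive Information and the Price of Attention}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper determines what competition for attention guarantees to a decision maker who consults partially informed senders. The decision problem and the correlation among signals are arbitrary. In every pure stationary equilibrium, his loss relative to receiving all information for free is at least the largest of the senders' residual values and at most their sum, up to one round of attention per sender. Both bounds are sharp. As rounds become short, information is therefore free if and only if no sender's information adds value to that of her rivals. Pure stationary equilibria exist for every attention cost under a regularity condition that covers all finite signal structures. When signals are substitutes, their payoffs are unique. In large markets with conditionally independent signals, the decision maker's payoff in all of them converges to the value of optimal sequential sampling, uniformly in the attention cost.
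\end{abstract}

\section{Introduction}

Readers, consumers and managers pay for much of their information with time. Their sources want that time, and can obtain more of it by releasing what they know slowly. Competition should limit such delay, but the usual arguments are hard to apply to information. Two reports may duplicate each other, or each may be useless without the other, and which case applies changes as the reader learns. This paper asks what competition guarantees when these interactions are unrestricted.

We use the model of \citet{K24}. Each of $n$ senders controls one component of the state. In every round the senders offer experiments, and a receiver either consults one of them at attention cost $c$ or stops and acts. A sender's \emph{residual value} $r_i$ is what her component adds to the receiver's expected utility when he knows all the others. \citet{K24} assumes that components are substitutes and that each is always worth a round of attention. He constructs an equilibrium in which every sender collects her residual value, and shows that it is the best one for the receiver. This leaves open how the receiver fares in other equilibria, what happens without substitutes, and whether an equilibrium then exists. The substitutes condition is demanding. For instance, it fails whenever a component has positive residual value but is too weak to change the receiver's action by itself.

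We answer these questions for \emph{stationary} equilibria, in which senders use pure strategies and play depends only on the content delivered so far. Declined offers and the time that delivery took are bygones. This class contains all pure Markov perfect equilibria. Some restriction is needed, because senders who punish each other for fast offers can extract the whole surplus even when they all know the same thing.

The main result, Theorem \ref{thm:bounds}, concerns the receiver's loss $L$, which is his attention cost plus the value of any information he does not obtain. In every environment and every stationary equilibrium,
\[
\max_i r_i\;\le\;L\;\le\;\sum_i r_i+nc .
\]
Thus, up to $nc$, the payoff that is the receiver's best case under substitutes is a guarantee in all environments. It holds despite complementarities, hold-up and coordination problems among senders. Corollary \ref{cor:free} concludes that information becomes free as $c\to0$ exactly when all residual values are zero. Corollary \ref{cor:unique} shows that, under the assumptions of \citet{K24}, every stationary equilibrium has the payoffs that he identifies.

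Theorem \ref{thm:exist} establishes existence. For every $c>0$ there is a stationary equilibrium in pure strategies, without public randomisation and with no restriction on the experiments that senders may offer. The only assumption is a regularity condition, which holds automatically when components take finitely many values.

Finally, Theorem \ref{thm:large} gives a competitive limit for every stationary equilibrium and every bounded decision problem. With many senders of each of finitely many types, the receiver does almost as well as a statistician who can sample any type of signal at cost $c$. The approximation is uniform in $c$. Corollary \ref{cor:rates} shows that competition also preserves the rate of learning. If the Bayes risk from $n$ signals decays like $n^{-\beta}$ and rounds are short, strategic senders multiply it asymptotically by at most $1+\beta$, attention costs included. This factor is sharp.

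\paragraph{Related Literature.}
The closest paper is \citet{K24}. The model, the all-or-nothing offers, and the martingale strategy by which a sender secures her residual value under substitutes are his. \textbf{Attention maximisation} by a single sender is studied by \citet{HZ22} and \citet{KS22}, and persuasion of a receiver who finds listening costly by \citet{CKM23}. \citet{BHK13} and \citet{CW16} study when signals are substitutes.

In \textbf{price competition for a single buyer}, sellers earn their marginal contributions under restrictions on externalities. See \citet{TUW97} for a static model and \citet{BV06} for Markov equilibria of a dynamic one. \citet{MP24} study identical information brokers who serve a searching agent. Their stationary outcome is the Bertrand outcome, while other equilibria can be collusive. Our senders hold different information, with arbitrary externalities. The link between perfect competition and zero marginal contributions goes back to \citet{O80}, and the replication of markets follows \citet{DS63}. Our limit is the problem of \textbf{sequential information acquisition} of \citet{W47} and \citet{C59}.

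The \textbf{existence of equilibrium} is not automatic here. Dynamic games with simultaneous moves and continuous actions can lack equilibria without public randomisation \citep{HRR95}. We use self-generation \citep{APS90}, which \citet{MP24} also adapt to a stopping game. We treat each round as a first-price auction with externalities. \citet{JM96}, \citet{F96} and \citet{PST12} construct pure equilibria of such auctions when a bid is a number. We extend their argument to bidders who also choose the externalities that they impose.

\section{Model}

\subsection{Environment}

There are a receiver (he) and senders $i\in N=\{1,\dots,n\}$ (she). The state $\bw=(\w_0,\w_1,\dots,\w_n)$ lies in a product of Polish spaces $\Omega_0\times\dots\times\Omega_n$ and has common prior $\mu^0$. Sender $i$ can run experiments on component $\w_i$, which she does not observe beforehand. Nobody has direct access to $\w_0$. We write $\bw_S=(\w_i)_{i\in S}$ and $\bw_{-i}=\bw_{N\setminus i}$. The receiver's utility $u(a,\bw)$ from action $a\in A$ is bounded and continuous. Stopping at belief $\mu$ gives him
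\[
U(\mu)=\max_{a\in A}\E_\mu[u(a,\bw)],
\]
where the maximum is assumed to exist.

In each round $t=0,1,\dots$, the senders simultaneously make \emph{offers}. An offer of sender $i$ is a pair $(\alpha,\lambda)$. Its \emph{content} $\lambda$ is any experiment about $\w_i$, with messages in a fixed uncountable Polish space. Its \emph{speed} is $\alpha\in[0,1]$. The receiver sees all offers and either stops or pays $c>0$ to consult one sender. Her content then runs with probability $\alpha$, independently of the state. Otherwise the round is \emph{silent}. Offers, choices and messages are public, and senders cannot commit to future offers.

An offer is itself an experiment, and any experiment can be offered at speed one. Senders therefore have the same possibilities as in \citet{K24}. Separating speed from content is convenient because $c/\alpha$, the expected attention cost until the content runs, acts as its price.

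\subsection{Strategies, payoffs, equilibrium concept}

The receiver's \textbf{payoff} is his stopping utility minus $c$ per consultation, and is $-\infty$ if he never stops. We measure the senders' payoffs in the same units, so a sender gains $c$ each time she is consulted.

The \textbf{record} $h$ of a history lists the sender, content and message of each round that was not silent. The public belief $\mu_h$ is obtained from the record by Bayes' rule, also after deviations.\footnote{Contents are identified with the joint distribution of component and message that they induce at the current belief. Strategies and updating rules are Borel.} The \textbf{solution concept} is the following.

\begin{Def}
A stationary equilibrium is a perfect Bayesian equilibrium in which each sender's offer is a deterministic function of the record, and the receiver's choice depends only on the record and the current offers.
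\end{Def}

The receiver may randomise. As the record determines the belief, every pure Markov perfect equilibrium with the belief as state variable is stationary. Given a stationary equilibrium, let $R(h)$ and $x_i(h)$ be the continuation payoffs of the receiver and of sender $i$ at record $h$.

\subsection{Examples}

Three environments will illustrate the results. All coins in them are fair and independent.

\paragraph{Example 1: Complementary pairs.}
The receiver earns $1$ for guessing a coin $\w_0$. Senders 1 and 3 each hold another coin. Sender 2 knows whether $\w_1=\w_0$, and sender 4 knows whether $\w_3=\w_0$. Each component is useless alone, and either pair reveals the state. \hfill\#

\paragraph{Example 2: Separate and joint issues.}
Fix $a_1\ge\dots\ge a_n>a_{n+1}=0$. In version (a), sender $i$ holds one coin, and guessing it earns $2a_i$. In version (b), for each $\ell\le n$, senders $1,\dots,\ell$ hold one coin each, and guessing the parity of these $\ell$ coins earns $2(a_\ell-a_{\ell+1})$. Rewards add up across guesses. \hfill\#

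\paragraph{Example 3: A long tail of facts.}
[Learning curves: \citet{H21}] The state $\w_0$ is an infinite sequence of coins. Guessing coin $s$ earns $2s^{-1-2\beta}$, where $\beta>0$. Each sender independently draws an index $s$ with probability $\pi_s\propto s^{-2}$. Her component consists of this index and coin $s$. \hfill\#

\section{Residual values and the sampling benchmark}

Let $f_\mu(S)=\E_\mu[U(\mu(\cdot\mid\bw_S))]$ be the receiver's utility from observing the components in $S$ for free, and let $\bar U(\mu)=f_\mu(N)$. Define the \emph{residual value} of sender $i$, and its rounded version, by
\[
r_i(\mu)=f_\mu(N)-f_\mu(N\setminus i),\qquad
b_i(\mu)=\E_\mu\Big[\max\big\{c,\ r_i(\mu(\cdot\mid\bw_{-i}))\big\}\Big].
\]
Since $r_i(\mu)=\E_\mu[r_i(\mu(\cdot\mid\bw_{-i}))]$, we have $\max\{c,r_i\}\le b_i\le r_i+c$. An experiment of a sender $j\ne i$ does not change the distribution of the state conditional on $\bw_{-i}$. Hence $r_i$ and $b_i$ are martingales under the experiments of $i$'s rivals. Similarly, $\bar U$ is a martingale under all experiments.

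The receiver's \emph{loss} in a stationary equilibrium is $L(h)=\bar U(\mu_h)-R(h)$. He can always stop, and the payoffs of all players add up to his expected stopping utility. Therefore
\begin{equation}\label{eq:feasible}
0\le\sum_{i\in N}x_i(h)\le L(h)\le\bar U(\mu_h)-U(\mu_h).
\end{equation}
In particular, continuation payoffs and expected durations are bounded.

The benchmark without strategic senders is the \emph{sampling problem}. The receiver buys components one at a time at cost $c$ each, observes them exactly, and decides adaptively what to buy and when to stop. Let $W_S(\mu)$ be the value of this problem when the components in $S$ are available. It is given by backward induction and satisfies $W_S(\mu)\le f_\mu(S)$.

\begin{Lem}\label{lem:account}
Consider any strategies, starting from belief $\mu$, under which the expected duration is finite and only senders in $S$ are consulted. Their payoffs satisfy
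\[
R+\sum_{i\in N}(x_i-c)^+\le W_S(\mu).
\]
\end{Lem}

All proofs are in the Appendix.

\section{Equilibrium analysis}

\subsection{Slowing down and undercutting}

The payoff bounds rest on two deviations. First, a sender whose offer the receiver strictly prefers to all alternatives can slow it down.

\begin{Lem}\label{lem:slow}
In a stationary equilibrium, at every record $h$ and for every sender $i$, the receiver has an optimal response to the equilibrium offers other than consulting $i$. Consequently, $R(h)\le W_{N\setminus i}(\mu_h)$.
\end{Lem}

Second, a sender can offer her whole component at a price slightly above her equilibrium payoff. The receiver must not strictly prefer such an offer. Let $R^i(h)$ be his expected continuation payoff if, at record $h$, the content that reveals $\w_i$ runs.

\begin{Lem}\label{lem:undercut}
In a stationary equilibrium, at every record $h$ and for every sender $i$,
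\[
R(h)\ge R^i(h)-\max\{c,x_i(h)\}.
\]
\end{Lem}

The term $R^i$ includes the effect of $\w_i$ on later competition. A component that is useless for the decision can still be valuable to the receiver, because it may turn the remaining senders into close rivals.

\subsection{The receiver's loss}

From now on, quantities without an argument are evaluated at the start of the game.

\begin{Thm}\label{thm:bounds}
In every environment, for every $c>0$ and in every stationary equilibrium,
\[
\max_{i\in N}r_i\;\le\;L\;\le\;\sum_{i\in N}b_i\;\le\;\sum_{i\in N}r_i+nc .
\]
\end{Thm}

The lower bound follows from Lemma \ref{lem:slow}. For the upper bound, ignore rounding and argue by induction on the number of unknown components. Once $\w_i$ is revealed, the expected loss is at most the sum of the other residual values. By Lemma \ref{lem:undercut}, sender $i$ then collects everything that the receiver loses beyond this sum. So if the loss exceeded $\sum_j r_j$, each sender would collect her own residual value plus the entire excess. Two or more senders cannot all do so, and a single sender cannot collect more than her information is worth.

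\begin{Cor}[When information is free]\label{cor:free}
If $r_i=0$ for all $i$, then $L\le nc$ in every stationary equilibrium. Otherwise $L$ is bounded away from zero, uniformly over attention costs and stationary equilibria.
\end{Cor}

In Example 1 all residual values are zero, so the receiver obtains at least $1-4c$. If the same senders posted prices once and for all, there would be an equilibrium with prohibitive prices and no trade, since no sender can sell without her partner. Sequential competition removes this coordination failure. At the other extreme, if the components are worthless without that of some sender $i$, then $r_i=\bar U-U$ and the receiver gains nothing.

Under substitutes, the upper bound meets the payoff that each sender can secure.

\begin{Cor}[Uniqueness under substitutes]\label{cor:unique}
Suppose that, for each sender $i$,
\begin{enumerate}
\item[(i)] $r_i(\mu^0(\cdot\mid\bw_{-i}))>c$ almost surely, and
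\item[(ii)] $f_\mu(\{i\})-U(\mu)\ge r_i(\mu)$ at every belief $\mu$ generated by experiments of the other senders.
\end{enumerate}
Then every stationary equilibrium has $x_i=r_i$ for all $i$ and $R=\bar U-\sum_i r_i$.
\end{Cor}

Conditions (i) and (ii) are Assumption 2 and the substitutes condition of \citet{K24}. They hold in Example 2(a) when $c<a_n$, so there $L=\sum_i a_i$. In Example 2(b), all information together is worth $a_1$, so $L=a_1$ by Theorem \ref{thm:bounds} and \eqref{eq:feasible}. Both versions have $r_i=a_i$. Hence the maximum and the sum are both attained for every positive vector of residual values.

Stationarity cannot be dropped. Appendix \ref{app:examples} describes a non-stationary equilibrium in which all residual values are zero and the senders take the whole surplus.

\subsection{Existence}

\begin{Def}
The environment is regular if $\bw_N$ has a bounded continuous density $g$ with respect to some product of probability measures and, for some version of the distribution of $\w_0$ given $\bw_N$, the functions
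\[
\varphi_a(\bw_N)=g(\bw_N)\,\E[u(a,\bw)\mid\bw_N],\qquad a\in A,
\]
are equicontinuous at every point.
\end{Def}

Every environment with finite $\Omega_1,\dots,\Omega_n$ is regular, whatever the prior and the decision problem. So is every environment in which $u$ depends only on a finite-valued $\w_0$ and the components are conditionally independent.\footnote{Take as the $i$th reference measure the average of the conditional distributions of $\w_i$. The conditional densities are bounded. They become continuous after refining the Polish topology of $\Omega_i$, which leaves its Borel sets, and hence the game, unchanged \citep[Theorem 13.11]{Ke95}.} Examples 1--3 are regular.

\begin{Thm}\label{thm:exist}
In every regular environment and for every $c>0$, there is a stationary equilibrium in which all players use pure strategies.
\end{Thm}

Given continuation payoffs, a content and a price determine a payoff vector, which we view as a bid. The proof finds the highest receiver payoff at which some sender still prefers winning to losing against some rival bid. That sender is consulted. The rival bid, which may be the option to stop, keeps her from slowing down. To deter any other content, it is enough that the continuation is poor either for the receiver or for the receiver and the deviator jointly. Two punishments per sender therefore suffice. This allows a passage to the infinite horizon without public randomisation.

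\subsection{Large-market limit}

When there are many senders, the error term $nc$ in Theorem \ref{thm:bounds} can be large. A second guarantee is then more useful. The receiver does almost as well as any nearly optimal sampling plan that does not rely heavily on particular senders.

For integers $0\le k<m$, call a sampling plan \emph{$(k,m)$-diffuse} if it makes at most $k$ purchases and, after any $t<k$ purchases, either stops or draws the next sender from a lottery in which no probability exceeds $1/(m-t)$.

\begin{Pro}\label{pro:diffuse}
If a $(k,m)$-diffuse plan has value $V$, then every stationary equilibrium satisfies
\[
0\le W_N-R\le\frac{m}{m-k}\,(W_N-V).
\]
\end{Pro}

This holds for arbitrary correlation. For example, buying $\lfloor n/2\rfloor$ components in random order shows that $L$ is at most $nc$ plus twice the expected loss from observing only a random set of $\lfloor n/2\rfloor$ components.

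Now suppose that $u$ depends on the state only through $\w_0$. Senders belong to $J<\infty$ types. Given $\w_0$, components are independent, with distributions that depend only on the type. Let $W^\infty(c)$ be the value of the sampling problem with an unlimited supply of each type, and $W^k(c)$ its value when at most $k$ purchases are allowed. Let $F(\ell)$ be the utility from $\ell$ free signals of each type, and $F(\infty)=\lim_\ell F(\ell)$. If the signal distributions identify $\w_0$, then $F(\infty)$ is the utility from knowing the state.

\begin{Thm}\label{thm:large}
There is a sequence $\e_m\to0$ such that, for every $c>0$, every market with at least $m$ senders of each type, and every stationary equilibrium,
\[
W^\infty(c)-\e_m\le R\le W^\infty(c).
\]
If $m\to\infty$ and $c\to0$, at any relative speed, then $R\to F(\infty)$ and total attention $\sum_i x_i$ tends to zero.
\end{Thm}

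\citet[Proposition 1]{K24} shows that $\sum_i r_i$ vanishes for one type of sender and finitely many states and actions. This yields a competitive limit for his equilibrium when the substitutes condition holds. Theorem \ref{thm:large} needs neither substitutes nor finiteness, and covers every stationary equilibrium. It applies, in particular, when no single signal can change the receiver's action.

With one type, let $\rho(n)=F(\infty)-F(n)$ be the excess risk from $n$ free signals.

\begin{Cor}[Rates of learning]\label{cor:rates}
With $n$ senders of one type, every stationary equilibrium satisfies
\[
\rho(n-1)\le F(\infty)-R\le\min_{0\le k<n}\frac{n\rho(k)-k\rho(n)+nkc}{n-k}.
\]
If $\rho(n)\sim Cn^{-\beta}$ with $C,\beta>0$, and $c=o(\rho(n)/n)$, then
\[
(1-o(1))\,\rho(n)\le F(\infty)-R\le(1+\beta+o(1))\,\rho(n).
\]
\end{Cor}

Appendix \ref{app:examples} shows that Example 3 attains the factor $1+\beta$. If instead $\rho$ decays exponentially and $c\le\rho(n)$, the choice $k=n-1$ shows that $F(\infty)-R$ has the same exponent.

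\section{Concluding remarks}

In stationary equilibria, the senders' joint market power comes from information that rivals cannot replace. The substitutes condition pins down how attention is divided. It is not needed for existence, for the receiver's guarantee, or for the competitive limit. Theorem \ref{thm:large} also gives a foundation for models of information acquisition with exogenous sources, since these describe the receiver's payoff when strategic sources are plentiful.

Several questions remain. The bounds use the assumption that senders do not randomise over offers, although each offer can be an arbitrary random experiment. We do not know whether the upper bound extends to mixed offers. The equilibria of Theorem \ref{thm:exist} may depend on the record beyond the current belief, so general existence of equilibria that depend on the belief alone is still open. Finally, all messages here are public. If they were private, senders would have to screen the receiver, and the undercutting argument would need to be replaced.

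\appendix
\numberwithin{equation}{section}
\section*{APPENDIX}

\section{Proofs of the payoff bounds}

Fix a stationary equilibrium and a record $h$. We suppress $h$ when no confusion can arise. For a content $\lambda$ of sender $i$, let $R^\lambda$ and $x_i^\lambda$ be the expected continuation payoffs after it runs. A silent round leaves the record unchanged. Accepting the offer $(\alpha,\lambda)$ is therefore worth
\begin{equation}\label{eq:step}
\alpha R^\lambda+(1-\alpha)R-c\ \text{ to the receiver},\qquad
\alpha x_i^\lambda+(1-\alpha)x_i+c\ \text{ to sender } i .
\end{equation}
By stationarity, $R^\lambda$ and $x_i^\lambda$ depend neither on $\alpha$ nor on the other offers. After any offers, the receiver chooses an option of maximal worth, where stopping is worth $U(\mu_h)$. At the equilibrium offers, this maximum is $R$.

\subsubsection*{Proof of Lemma \ref{lem:account}}
In the sampling problem, the receiver can simulate the given strategies. He buys $\w_i$ when sender $i$ is first consulted and generates all her messages himself. His expected stopping utility is then at least $R+\sum_i x_i$. If $q_i$ is the probability that $i$ is ever consulted, it follows that $W_S(\mu)\ge R+\sum_i(x_i-cq_i)$. Each term $x_i-cq_i$ is non-negative and at least $x_i-c$. \qed

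\subsubsection*{Proof of Lemma \ref{lem:slow}}
Suppose that $i$'s equilibrium offer $(\alpha,\lambda)$ is the receiver's only optimal choice. Then the two expressions in \eqref{eq:step} equal $R$ and $x_i$. Hence $\alpha>0$ and $x_i^\lambda=x_i-c/\alpha$. If $i$ offers $(\alpha',\lambda)$ with $\alpha'$ slightly below $\alpha$, the receiver still strictly prefers her offer. She obtains $x_i+c(1-\alpha'/\alpha)>x_i$, a contradiction.

Now let the receiver choose, at every record, the first optimal option other than $i$. Let $T$ be his number of consultations and $h_t$ the record after $t$ of them. The process $R(h_{t\wedge T})-c(t\wedge T)$ is a martingale. As $R$ is bounded, $\E T<\infty$. Moreover $R(h_T)=U(\mu_{h_T})$, so this strategy yields $R(h)$. Lemma \ref{lem:account} gives $R(h)\le W_{N\setminus i}(\mu_h)$. \qed

\subsubsection*{Proof of Lemma \ref{lem:undercut}}
Otherwise there is a price $p$ with $\max\{c,x_i\}<p<R^i-R$. Let $i$ offer to reveal $\w_i$ at speed $c/p$. This offer is worth $R+(c/p)(R^i-R-p)>R$ to the receiver. His other options are worth at most $R$, so he accepts. As continuation payoffs of senders are non-negative, $i$ obtains at least $c+(1-c/p)x_i>x_i$, a contradiction. \qed

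\subsubsection*{Proof of Theorem \ref{thm:bounds}}
Lemma \ref{lem:slow} gives $R\le W_{N\setminus i}\le\bar U-r_i$, which is the lower bound.

For the upper bound, we prove the following by induction on the size of the non-empty set $S\subseteq N$. At every record $h$ at which the components of all senders outside $S$ are known,
\begin{equation}\label{eq:induct}
L(h)\le\sum_{j\in S}b_j(\mu_h).
\end{equation}
If $S=\{i\}$, then $\bar U(\mu_h)-U(\mu_h)=r_i(\mu_h)\le b_i(\mu_h)$, and \eqref{eq:feasible} applies.

Let $|S|\ge2$ and $i\in S$. After $\w_i$ is revealed, the induction hypothesis applies to $S\setminus i$ almost surely. Both $\bar U$ and the $b_j$ with $j\ne i$ are martingales under this revelation. Hence $R^i\ge\bar U-\sum_{j\in S\setminus i}b_j$ at $h$, and Lemma \ref{lem:undercut} yields
\begin{equation}\label{eq:each}
L\le\max\{c,x_i\}+\sum_{j\in S\setminus i}b_j\qquad\text{for every } i\in S.
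\end{equation}
If $x_i\le b_i$ for some $i\in S$, then \eqref{eq:induct} follows because $b_i\ge c$. Otherwise $x_j>b_j\ge c$ for all $j\in S$. Since $S\setminus i$ is non-empty, \eqref{eq:each} then gives $L<\sum_{j\in S}x_j$, contrary to \eqref{eq:feasible}.

Taking $S=N$ proves the theorem. Corollary \ref{cor:free} is immediate. \qed

\subsubsection*{Proof of Corollary \ref{cor:unique}}
By (i), $b_i=r_i$ at the prior. So $\sum_i x_i\le L\le\sum_i r_i$, and it suffices to show $x_i\ge r_i$ for each $i$. We adapt the deviation in \citet[Claim 1]{K24}.

Fix $\e\in(0,1)$. Until $\w_i$ is revealed, let $i$ offer to reveal it at speed $c/p_t$ in round $t$, where
\[
p_t=(1-\e)\,r_i(\mu_{h_t})+\e c .
\]
Let $\tau$ be the number of rounds up to and including this revelation. For $t<\tau$, all information has come from her rivals, so (i) gives $c<p_t<r_i(\mu_{h_t})$ almost surely. By (ii), consulting $i$ once and then stopping is strictly better than stopping now. Hence the receiver does not stop before $\tau$.

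He does not avoid $i$ forever either. By Lemma \ref{lem:slow}, an option worth $R(h_t)$ remains available despite her deviation. His choice therefore satisfies $\E_t[R(h_{t+1})]\ge R(h_t)+c$ for $t<\tau$. As $R$ is bounded, $\E\tau<\infty$.

Let $Y_t$ be the payoff that $i$ has collected before round $t$, plus $p_t$ if $t<\tau$. When a rival is consulted, $Y$ has zero expected increment because $r_i$ is a martingale. When $i$ is consulted, $Y$ gains $c$ and loses $p_t$ with probability $c/p_t$. So $Y_{t\wedge\tau}$ is a martingale with bounded increments. By optional stopping, the deviation earns at least $\E Y_\tau=p_0$. Let $\e\to0$. \qed

\subsubsection*{Proof of Proposition \ref{pro:diffuse}}
Write $W=W_N$. Lemma \ref{lem:account} gives $R\le W$. We prove the other inequality by induction on $k$, for all records and all $m>k$.

If the plan stops at once, as it must when $k=0$, then $V=U\le R\le W$ and the inequality holds. Otherwise it draws its first sender from a lottery $q$ with $q_i\le1/m$. Let primes denote values after this sender's component is revealed, with expectations taken over both the sender and her component. Since $\max\{c,x_i\}=c+(x_i-c)^+$, Lemmas \ref{lem:undercut} and \ref{lem:account} give
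\[
R\ge\E[R']-c-\sum_i q_i(x_i-c)^+\ge\E[R']-c-\frac{W-R}{m}.
\]
The continuation plan is $(k-1,m-1)$-diffuse. Put $\gamma=(m-1)/(m-k)\ge1$. The induction hypothesis says that $R'\ge\gamma V'-(\gamma-1)W'$. Also $\E[V']-c=V$ and $\E[W']-c\le W$. Thus
\[
\E[R']-c\ge\gamma V-(\gamma-1)W .
\]
The two displays give $(1-1/m)(W-R)\le\gamma(W-V)$, as required. \qed

\subsubsection*{Proof of Theorem \ref{thm:large}}
Lemma \ref{lem:account} gives $R\le W_N\le W^\infty(c)$. Take a plan that attains $W^k(c)$, with $k=\lfloor m/2\rfloor$. Whenever it calls for some type, choose uniformly among the unused senders of that type. The resulting plan is $(k,m)$-diffuse. By Proposition \ref{pro:diffuse},
\[
W^\infty(c)-R\le2\big(W^\infty(c)-W^k(c)\big).
\]
It remains to show that $W^k\to W^\infty$ uniformly in $c$.

Let $D=\sup u-\inf u$. A plan that is at least as good as stopping makes at most $D/c$ purchases on average. Truncating it after $k$ purchases loses at most $D^2/(ck)$, by Markov's inequality. Hence $W^\infty(c)-W^k(c)\le D^2/(ck)$. As $W^k(c)\le F(k)$, this also shows $W^\infty(c)\le F(\infty)$.

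Given $\e>0$, choose $\ell\ge1$ with $F(\ell)\ge F(\infty)-\e$. If $c\le\e/(J\ell)$ and $k\ge J\ell$, then
\[
W^k(c)\ge F(\ell)-J\ell c\ge F(\infty)-2\e\ge W^\infty(c)-2\e .
\]
If $c>\e/(J\ell)$, the gap is at most $D^2J\ell/(\e k)$, which is below $2\e$ for large $k$. This proves uniform convergence. The last display also shows that $W^\infty(c)\to F(\infty)$ as $c\to0$. Finally, $\sum_i x_i\le F(\infty)-R$ by \eqref{eq:feasible}. \qed

\subsubsection*{Proof of Corollary \ref{cor:rates}}
Lemma \ref{lem:slow} gives $R\le F(n-1)$. Buying $k$ components in random order is $(k,n)$-diffuse and has value $F(k)-kc$. As $W_N\le F(n)$, Proposition \ref{pro:diffuse} gives
\[
(n-k)R\ge n\big(F(k)-kc\big)-kF(n),
\]
which is the stated upper bound. For the asymptotic statement, take $k=\lfloor\theta n\rfloor$ with $\theta\in(0,1)$. The upper bound divided by $\rho(n)$ converges to $(\theta^{-\beta}-\theta)/(1-\theta)$. This tends to $1+\beta$ as $\theta\to1$. \qed

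\section{Proof of Theorem \ref{thm:exist}}

We use two standard facts about Polish spaces. A Borel set with non-empty compact sections has a Borel selection \citep[Theorem 18.18]{Ke95}. Conditional distributions can be chosen to be Borel in the conditioning variable and the joint law together. All selections and conditional distributions below are chosen in this way.

\paragraph{Change of measure.}
Let $X=\prod_{i\in N}\Delta(\Omega_i)$ with the weak topology, and identify $\nu\in X$ with the product of its coordinates. Let $\nu^0\in X$ be the product measure in the definition of regularity. Define
\[
G(\nu)=\int g\de\nu,\quad
\underline u(\nu)=\sup_a\int\varphi_a\de\nu,\quad
\bar u(\nu)=\int\sup_a\varphi_a\de\nu,\quad
\kappa(\nu)=c\,G(\nu).
\]
These functions are bounded and continuous. For $\underline u$, this holds because weak convergence is uniform over uniformly bounded, pointwise equicontinuous families \citep[Theorem 3.1]{RR62}.

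If $G(\nu)>0$, let $\mu_\nu$ be the belief under which $\bw_N$ has density $g/G(\nu)$ with respect to $\nu$, and $\w_0$ has its given conditional distribution. Then $\mu_{\nu^0}=\mu^0$, $\underline u(\nu)=G(\nu)U(\mu_\nu)$ and $\bar u(\nu)=G(\nu)\bar U(\mu_\nu)$. If $G(\nu)=0$, then $\underline u(\nu)=\bar u(\nu)=0$.

An \emph{$i$-split} of $\nu$ is a distribution of $\nu'\in X$ under which $\nu'_{-i}=\nu_{-i}$ and $\nu'_i$ has mean $\nu_i$. If the components were distributed according to $\nu$, an experiment of sender $i$ would generate an $i$-split of posteriors $\nu'$. Call this the \emph{reference model}. Multiplying the joint law of components and message by $g/G(\nu)$ gives their true law under $\mu_\nu$. So the true law of the message has density $G(\nu')/G(\nu)$ with respect to its reference law, and the true posterior is $\mu_{\nu'}$.

We therefore scale payoffs by $G$. Payoff vectors $w\in\mathbb R^{n+1}$ have coordinate $0$ for the receiver, and $e_0,\dots,e_n$ are the unit vectors. Let
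\[
K=\Big\{(\nu,w):\ w_0\ge\underline u(\nu),\ \ w_i\ge0\text{ for } i\in N,\ \ \sum_{i=0}^n w_i\le\bar u(\nu)\Big\}.
\]
On $K$, the norm of $w$ is at most a constant times $G(\nu)$. Call $Z\subseteq K$ \emph{admissible} if it is closed and has a non-empty section at every $\nu$. The set $K$ is admissible.

An \emph{$i$-lottery at $\nu$ on $Z$} is a distribution $\xi$ of $(\nu',w')\in Z$ whose first marginal is an $i$-split of $\nu$. Its \emph{value} is $v(\xi)=\int w'\de\xi$. The rest of the proof consists of four claims.

\begin{Claim}\label{cl:cont}
Let $\nu^\ell\to\nu$.
\begin{enumerate}
\item[(a)] Any sequence of $i$-lotteries at $\nu^\ell$ on a closed set $Z\subseteq K$ has a subsequence that converges weakly to an $i$-lottery at $\nu$ on $Z$. Along it, the values converge to the value of the limit.
\item[(b)] Every $i$-split of $\nu$ is a weak limit of $i$-splits of $\nu^\ell$.
\end{enumerate}
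\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:cont}.}
(a) Fix $\e>0$. The measures $\nu_i^\ell$ are tight, so there are compact sets $Q_s$ with $\nu_i^\ell(\Omega_i\setminus Q_s)\le\e4^{-s}$ for all $\ell$ and all $s\ge1$. By Markov's inequality, each lottery assigns probability at least $1-\e$ to the event that $\nu_i'(\Omega_i\setminus Q_s)\le2^{-s}$ for all $s$. These inequalities define a compact set of measures. As $w'$ is bounded and $\nu^\ell_{-i}$ converges, the lotteries are tight. The remaining assertions are preserved under weak limits.

(b) Give $\Omega_i$ a bounded complete metric $d$, and let $d_1$ be the associated Wasserstein distance, which metrises weak convergence. Choose Markov kernels $P^\ell$ with $\nu_iP^\ell=\nu_i^\ell$ and
\[
\delta_\ell=\iint d(y,y')\,P^\ell(y,\de y')\,\nu_i(\de y)\to0 .
\]
If $\nu_i'$ has mean $\nu_i$, then $\nu_i'P^\ell$ has mean $\nu_i^\ell$, and $\E\,d_1(\nu_i',\nu_i'P^\ell)\le\delta_\ell$. This gives the required splits.

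\paragraph{The auction.}
Fix $\nu$ and an admissible $Z$. A \emph{bid} of sender $i$ is a vector
\[
v(\xi)+p\,(e_i-e_0),
\]
where $\xi$ is an $i$-lottery at $\nu$ on $Z$ and the \emph{price} satisfies $p\ge\kappa(\nu)$. We treat stopping as bidder $0$, whose only bid is $\sigma=(\underline u(\nu),0,\dots,0)$. The \emph{level} of a bid is its coordinate $0$. Each sender's set of bids is convex. By Claim \ref{cl:cont}(a), her bids of level at least $\sigma_0$ form a compact set. Every bid $w$ of such a level has $(\nu,w)\in K$, because splits preserve the mean of $\bar u$.

\begin{Claim}\label{cl:auction}
There is a vector $w$ with $(\nu,w)\in K$ and the following properties.
\begin{enumerate}
\item[(a)] Either $w=\sigma$, or $w$ is a bid of a sender $i$ and some bidder $j\ne i$ has a bid $w'$ with $w'_0=w_0$ and $w'_i\le w_i$.
\item[(b)] No sender $k$ has a bid $q$ with $q_0>w_0$ and $q_k>w_k$.
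\end{enumerate}
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:auction}.}
If no bid has level above $\sigma_0$, take $w=\sigma$. Otherwise, call $z\ge\sigma_0$ \emph{contested} if there are a sender $i$ with a bid $q$ and a bidder $j\ne i$ with a bid $w'$ such that
\[
q_0\ge w'_0=z\quad\text{and}\quad q_i\ge w'_i .
\]
We then say that $i$ contests $z$. The level $\sigma_0$ is contested, with $j=0$. By compactness there is a largest contested level $z^*$.

Choose a sender $i$ who contests $z^*$. If possible, choose one who also has a bid of level above $z^*$. Let $w$ maximise coordinate $i$ among her bids of level at least $z^*$. Then $w_0=z^*$, since otherwise she could raise the price. So (a) holds.

Suppose that a bid $q$ of sender $k$ violates (b). Then $k\ne i$ by the choice of $w$. Sender $k$ contests $z^*$, against the bid $w$, and has a bid of level above $z^*$. By the rule for choosing $i$, sender $i$ also has a bid of level above $z^*$. Mixing a small amount of it into $w$ gives a bid $\tilde w$ of $i$ with $z^*<\tilde w_0<q_0$ and $\tilde w_k<q_k$. Then $k$ contests $\tilde w_0>z^*$, a contradiction.

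\paragraph{Self-generation.}
For admissible $Z$ and $k\in N$, define the punishment values
\[
\psi_0^Z(\nu)=\min\{w_0:(\nu,w)\in Z\},\qquad
\psi_k^Z(\nu)=\min\{w_0+w_k:(\nu,w)\in Z\}.
\]
They are bounded and lower semicontinuous, and have Borel minimisers. Let $B(Z)$ be the set of $(\nu,w)\in K$ that satisfy two conditions.
\begin{enumerate}
\item[(B1)] Property (a) of Claim \ref{cl:auction} holds. In its second case, if $j\ne0$, then in addition $w'$ has price $\kappa(\nu)$ or $w'_j\le w_j$.
\item[(B2)] For every sender $k$ and every $k$-split $\tau$ of $\nu$,
\[
\int\psi_0^Z\de\tau\le w_0+\kappa(\nu)\qquad\text{or}\qquad\int\psi_k^Z\de\tau\le w_0+w_k .
\]
\end{enumerate}

\begin{Claim}\label{cl:fixed}
There is an admissible set $Z^*$ with $Z^*\subseteq B(Z^*)$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:fixed}.}
We first show that $B(Z)$ is admissible whenever $Z$ is. Given $\nu$, take $w$ from Claim \ref{cl:auction}. The additional requirement in (B1) holds, since otherwise a small cut in the price of $w'$ would violate (b). If (B2) failed for $k$ and $\tau$, attach to $\tau$ any Borel selection from $Z$. The value $v$ of this lottery has $v_0>w_0+\kappa(\nu)$ and $v_0+v_k>w_0+w_k$. A price slightly below $v_0-w_0$ then gives a bid that violates (b). So $B(Z)$ has non-empty sections.

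For closedness, let $(\nu^\ell,w^\ell)\in B(Z)$ converge to $(\nu,w)$. Along a subsequence, the same bidders and the same alternatives appear in (B1), the prices converge because they are bounded, and the lotteries converge by Claim \ref{cl:cont}(a). So (B1) holds in the limit. For (B2), approximate a $k$-split of $\nu$ by $k$-splits of $\nu^\ell$, using Claim \ref{cl:cont}(b). One of the two inequalities holds for infinitely many $\ell$. It passes to the limit by lower semicontinuity.

The operator $B$ is monotone, because enlarging $Z$ adds bids and lowers the punishment values. Hence $Z^0=K$ and $Z^{\ell+1}=B(Z^\ell)$ define a decreasing sequence of admissible sets. Their sections are compact, so $Z^*=\bigcap_\ell Z^\ell$ is admissible.

Let $(\nu,w)\in Z^*$, so that $(\nu,w)\in B(Z^\ell)$ for all $\ell$. Take a convergent subsequence of the data in (B1), as above. The limiting lotteries are concentrated on every $Z^\ell$, and hence on $Z^*$. This gives (B1) for $Z^*$. By compactness of sections, the punishment values for $Z^\ell$ increase pointwise to those for $Z^*$. For given $k$ and $\tau$, one inequality in (B2) holds for infinitely many $\ell$. By monotone convergence, it holds for $Z^*$.

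\begin{Claim}\label{cl:eq}
For every $(\nu^0,w)\in Z^*$, there is a pure stationary equilibrium with payoff vector $w$.
\end{Claim}

\noindent\textit{Proof of Claim \ref{cl:eq}.}
We attach to each record a \emph{position} $(\nu,w)\in Z^*$ with $G(\nu)>0$, starting from the given one. The belief will be $\mu_\nu$ and the continuation payoff vector $w/G(\nu)$. Note that $G(\nu^0)=1$.

For each position, select the bidders, lotteries and prices in (B1). These data form a closed set with compact sections by Claim \ref{cl:cont}(a), so the selection can be Borel. Call $i$ the \emph{leader} and $j$ the \emph{runner-up}. If $w=\sigma$, the leader is bidder $0$ and there is no runner-up. Write $\kappa=\kappa(\nu)>0$.

\emph{Offers.} A sender $k$ who is leader or runner-up, with lottery $\xi$ and price $p$, offers speed $\kappa/p$ and the following content. Draw $(\nu',w')$ from $\xi$ and then $\w_k$ from $\nu_k'$. The content is the conditional distribution of $(\nu',w')$ given $\w_k$, with this pair coded as a message. In the reference model, the message has law $\xi$ and leads to posterior $\nu'$. All other senders offer speed zero.

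\emph{Transitions.} A silent round leaves the position unchanged. If the prescribed content of the leader or runner-up runs, at whatever speed, the next position is its message. Suppose any other content of a sender $k$ runs, and let $\tau$ be its split in the reference model.\footnote{A content is determined only almost everywhere under the true marginal of $\w_k$. Extend it by a fixed message where the density of this marginal with respect to $\nu_k$ is zero.} If $\tau$ satisfies the first inequality in (B2), the next position is the realised $\nu'$ together with the minimiser that defines $\psi_0^{Z^*}(\nu')$. Otherwise use the minimiser that defines $\psi_k^{Z^*}(\nu')$. Messages for which these rules give no position have true probability zero, and after them we keep the position. Thus the position is a function of the record, and $\mu_\nu$ obeys Bayes' rule.

For any content of sender $k$, let $v$ be the reference expectation of the vector $w'$ that these rules assign. Then
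\begin{equation}\label{eq:harmless}
v_0\le w_0+\kappa\qquad\text{or}\qquad v_0+v_k\le w_0+w_k .
\end{equation}
For the leader's prescribed content, the second inequality holds with equality. For the runner-up's, \eqref{eq:harmless} is the additional requirement in (B1). For all other contents it follows from (B2).

By the change of measure, and since $w'=0$ where $G(\nu')=0$, the true expectation of $w'/G(\nu')$ is $v/G(\nu)$. So accepting this content at speed $\alpha$ yields current plus promised payoffs $y/G(\nu)$, where
\[
y=\alpha v+(1-\alpha)w+\kappa(e_k-e_0).
\]
For stopping, put $y=\sigma$. A prescribed offer that corresponds to a bid $q$ has $y=\alpha q+(1-\alpha)w$. Hence the leader's option has $y=w$. The runner-up's has $y_0=w_0$ and $y_i\le w_i$. All other prescribed options, including stopping, have $y_0\le w_0$.

\emph{The receiver's choice.} After any offers, he chooses an option that maximises $y_0$. In a tie he takes the leader if she made her prescribed offer, then the runner-up if she made hers, and then the lowest index. Bidder $0$ always counts as having made the prescribed offer.

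\emph{One-round incentives.} Without deviations, the leader is chosen and $y=w$. Suppose sender $k$ alone deviates. If her offer has $y_0\le w_0$, the receiver chooses the leader, or the runner-up when $k$ is the leader. Either gives her at most $w_k$. If her offer has $y_0>w_0$, then $\alpha(v_0-w_0)>\kappa$, so the first inequality in \eqref{eq:harmless} fails. The second gives $y_0+y_k\le w_0+w_k$, and therefore $y_k<w_k$.

\emph{Verification.} For each player, consider the payoff collected so far plus the current promise, which is that player's coordinate of $w/G(\nu)$ before stopping and zero afterwards. Promises are bounded. Under the prescribed strategies, these processes are martingales from any record. The receiver pays $c$ per round, so his process shows that the expected duration is finite. By optional stopping, the promises are the true continuation payoffs.

Under any strategy of a single sender, her process is a non-negative supermartingale. She therefore obtains at most her promise. Under any strategy of the receiver, his process is a supermartingale with bounded increments. If the expected duration is finite, he obtains at most his promise, and otherwise he obtains $-\infty$. Hence, after arbitrary offers, $y_0/G(\nu)$ is the most he can obtain from each option, and his choice is optimal. This proves Claim \ref{cl:eq}.

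\medskip
Since $Z^*$ has a non-empty section at $\nu^0$, the theorem follows. \qed

\section{Collusion and sharpness of the rate}\label{app:examples}

\paragraph{A collusive equilibrium.}
Let $n\ge2$ and $\w_i=\w_0$ for all $i$, so that every residual value is zero. Suppose $S=\bar U(\mu^0)-U(\mu^0)\ge nc$. On the equilibrium path, all senders offer to reveal the state at speed $c/S$. The receiver consults them uniformly at random until it is revealed. He obtains $U(\mu^0)$, and each sender obtains $S/n\ge c$.

In the round of a first deviation by a sender, the receiver chooses a best response. From the next round on, all senders offer to reveal the state at speed one. If the remaining information is worth at most $c$, the receiver stops. Otherwise he consults a sender who made this offer, avoiding the original deviator when possible, and chooses a best response if nobody made it. No offer can be better for him than immediate revelation, so no sender gains from a further deviation. The original deviator obtains at most $c$. These strategies therefore form a perfect Bayesian equilibrium.

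\paragraph{The factor $1+\beta$.}
In Example 3,
\[
\rho(n)=\sum_{s\ge1}s^{-1-2\beta}(1-\pi_s)^n\sim Cn^{-\beta}
\]
for some $C>0$, by a Riemann sum in $s/\sqrt n$. Consider a belief $\mu$ generated by the rivals of $i$, and let $\eta_s$ be the probability under $\mu$ that none of them holds coin $s$. Then $r_i(\mu)=\sum_s\pi_s s^{-1-2\beta}\eta_s$. The receiver's current guess of coin $s$ is wrong with probability at least $\eta_s/2$. Using $\w_i$ only to correct the corresponding guess therefore gains at least $r_i(\mu)$. This is condition (ii) of Corollary \ref{cor:unique}. Condition (i) holds when $c<\sum_{s\ge n}\pi_s s^{-1-2\beta}$. For such $c$, every stationary equilibrium has
\[
F(\infty)-R=\rho(n)+n\big(\rho(n-1)-\rho(n)\big).
\]
As $\rho$ is convex and $\rho(n)\sim Cn^{-\beta}$, the second term is asymptotic to $\beta\rho(n)$.

\end{document}
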